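\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{A Short Proof of the Emergence of Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Consider the exchange mechanisms on $m>3$ commodities that satisfy the five
conditions of Dubey, Sahi and Shubik. Those authors proved that minimizing
complexity leaves exactly three of them: the cycle, the complete mechanism, and
the star, in which one commodity acts as money. Their proof rests on a
classification, carried out in a companion paper, of the directed graphs of
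price complexity at most four.

We give a short, self-contained proof of the full theorem that needs neither
this classification nor the spanning-tree formula for prices. A maximum
principle shows that any two markets in which the same commodity is offered
give rise to a price ratio depending on at least four markets. If no ratio
depends on a fifth, and every exchange takes at most two steps, then the graph
must be a star.

\textbf{JEL Classification}: C70, D44, D63.

\textbf{Keywords}: exchange mechanism, minimal complexity, money, maximum principle.

\section{Introduction}

Our aim is to give an elementary proof of the main theorem of Dubey, Sahi and
Shubik \cite{GEM}, stated below as Theorem \ref{money}. They reach it in three
stages. Every mechanism that meets their conditions has \emph{prices}. A
mechanism of minimal complexity consists of \emph{markets}, which are the edges
of a directed graph on the commodities. Finally, only three graphs have minimal
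worst-case time and price complexities $(\tau,\pi)$, and one of these, the
star, singles out a commodity as \emph{money}. We prove all three stages from
the definitions.

The difficulty lies in the last stage, which requires lower bounds on the
number of variables in a price ratio $p_i/p_j$. If prices are written as sums
over spanning trees, then one has to control the cancellation between numerator
and denominator. We instead attach to the pair $i,j$ a \emph{potential} on the
vertices, which is highest at $i$ and lowest at $j$. A one-line identity shows
that $p_i/p_j$ depends on every edge whose ends are at different heights. A
vertex with edges to both $i$ and $j$ lies strictly between them, and this
produces four such edges. The whole graph-theoretic argument, Proposition
\ref{fork}, consists in asking what happens when there are no others.

The first two stages also become shorter. The price vector is the normal to the
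hyperplane spanned by the net trades, and a mechanism can be compared with its
underlying graph by compactness of the price simplex.

\subsection{Related Literature}

The model and all the theorems are due to Dubey, Sahi and Shubik \cite{GEM};
see \cite{Cowles} for an earlier version. For graphical mechanisms, \cite{GEM}
quotes the result from the companion paper \cite{MMC}. That paper starts from
the spanning-tree formula, shows that a graph with $\pi\leq4$ must be a
``rose'' or a ``chorded cycle'', and then examines these families. We know of
no other proof. The classification says more than the theorem needs, since it
also covers graphs of large diameter, and we neither use nor reprove it.

Graphical mechanisms and the linearity of returns (Proposition \ref{linear})
go back to Dubey and Sahi \cite{DS}. We have kept two ideas from \cite{GEM}:
that prices arise from the absence of arbitrage, and that one recovers a
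graphical mechanism by letting the offers on all but some pure indices tend to
zero.

The prices of a graphical mechanism form the stationary measure of a Markov
chain, and our tools are standard in that subject. Lemma \ref{balance} is the
existence and uniqueness of this measure. Identity (\ref{perturb}) is an
instance of the perturbation formula of Schweitzer \cite{Sch}; see \cite{AE}
for a recent application to changes on a single edge. Up to an affine change,
our potential is the probability of reaching $i$ before $j$, and the maximum
principle for such functions is classical \cite{DoS}. Comte and Grosof
\cite{CG} show that a ``joint ancestor'' of $i$ and $j$, for example a vertex
with edges to both, prevents $p_i/p_j$ from having the simplest product form.
This is close in spirit to the first part of Proposition \ref{fork}. Our
contribution is the use of the potential to count influential edges and to
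identify the star directly. The proofs below do not rely on any of these
references.

\section{Exchange Mechanisms}

We recall the model of \cite{GEM}. There are $m\geq2$ commodities and a finite
set $K=K_1\amalg\cdots\amalg K_m$ of \emph{indices}. Put $S=\mathbb{R}_+^K$ and
$S_+=\mathbb{R}_{++}^K$. An \emph{offer} is a vector $a\in S$, whose component
$a_h$ is a quantity of commodity $i$ when $h\in K_i$. For $a\in\mathbb{R}^K$
define $\overline{a}\in\mathbb{R}^m$ by $\overline{a}_i=\sum_{h\in K_i}a_h$.
Unit vectors are written $e_h\in\mathbb{R}^K$ and $e_i\in\mathbb{R}^m$.

\begin{definition}
An \emph{exchange mechanism} assigns, for every $n\geq1$, to all offers
$a^1,\ldots,a^n$ whose sum $b$ lies in $S_+$, \emph{returns}
$r^1,\ldots,r^n\in\mathbb{R}_+^m$ whose sum is $\overline{b}$.
\end{definition}

\subsection{The Five Conditions}

For $b\in S_+$ and $0\leq a\leq b$, let $r(a,b)$ be the return to the first of
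two traders who offer $a$ and $b-a$. An index $h\in K_i$ is an
$ij$\emph{-index} if $r_j(e_h,b)>0$ for some $b\geq e_h$. It is \emph{pure} if,
in addition, $r(e_h,b)$ is a multiple of $e_j$ for every $b\geq e_h$.

\begin{condition}
\label{cond}The mechanism has the following properties.
\begin{enumerate}
\item \emph{Anonymity.} Permuting the offers permutes the returns in the same way.

\item \emph{Aggregation.} If the last two offers are replaced by their sum,
then so are the last two returns, and the other returns do not change.

\item \emph{Invariance.} For $\lambda\in\mathbb{R}_{++}^m$, multiplying all
offers of each commodity $i$ by $\lambda_i$ multiplies all returns of each
commodity $i$ by $\lambda_i$.

\item \emph{Non-dissipation.} Each net trade $r^\alpha-\overline{a^\alpha}$ is
zero or has a positive component.

\item \emph{Flexibility.} Whenever an $ij$-index exists, so does a pure one.
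\end{enumerate}
\end{condition}

By \emph{Anonymity} and \emph{Aggregation}, any one of $n\geq2$ traders
receives $r(a,b)$ when his offer is $a$ and the total is $b$. A lone trader
receives $\overline{b}$. Hence $r$ determines the mechanism.

\begin{proposition}
\label{linear}For each $b\in S_+$ there is a unique non-negative $m\times K$
matrix $R_b$ with $r(a,b)=R_ba$ for $0\leq a\leq b$. Moreover
$R_bb=\overline{b}$, and $R_{tb}=R_b$ for $t>0$.
\end{proposition}

\begin{proof}
\emph{Aggregation}, applied to the offers $b-a-a',a,a'$, gives
$r(a+a',b)=r(a,b)+r(a',b)$ whenever $a+a'\leq b$. Each function
$t\mapsto r_j(te_h,b)$ is thus additive and non-negative on $[0,b_h]$, hence
monotone, hence linear. This gives $R_b$. The returns add up to $\overline{b}$,
so $R_bb=\overline{b}$, and \emph{Invariance} with $\lambda=(t,\ldots,t)$ gives
$R_{tb}=R_b$.
\end{proof}

We may therefore define the \emph{net trade} for every $a\in\mathbb{R}^K$ by
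\[
\nu(a,b)=R_ba-\overline{a}.
\]
On $S\times S_+$ this is the extension used in \cite{GEM}. Since $R_{tb}=R_b$,
in the definitions of $ij$-index and pure index we may replace $r(e_h,b)$ by
the column $R_be_h$ and let $b$ range over all of $S_+$.

\section{Complexity}

There are three measures of complexity. The \emph{index complexity} of
commodity $i$ is $k_i=|K_i|$. The other two concern a pair of commodities
$i\neq j$.

\subsection{Time Complexity}

For $v,w\in\mathbb{R}_+^m$ write $v\rightarrow w$ if $w=v+\nu(a,b)$ for some
$b\in S_+$ and some $a\in S$ with $\overline{a}\leq v$. Let $\tau_{ij}$ be the
least number of such steps leading from $e_i$ to $e_j$, and put
$\tau=\max_{i\neq j}\tau_{ij}$. We denote by $\mathfrak{M}$ the class of
mechanisms on $m$ commodities that satisfy Condition \ref{cond} and have
$\tau<\infty$.

\subsection{The Emergence of Prices}

\begin{theorem}
\label{prices}Let $M\in\mathfrak{M}$ and $b\in S_+$. There is a vector
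$p=p(b)\in\mathbb{R}_{++}^m$, unique up to scale, such that
$p\cdot\nu(a,b)=0$ for all $a\in S$.
\end{theorem}

\subsection{Price Complexity}

An index $h$ is \emph{influential} for $p_i/p_j$ if this ratio takes different
values at two points of $S_+$ that differ only in component $h$. Let $\pi_{ij}$
be the number of such indices, and put $\pi=\max_{i\neq j}\pi_{ij}$.

\section{The Emergence of Markets}

\subsection{$G$-mechanisms\label{Gmech}}

Our graphs are directed, have vertex set $\{1,\ldots,m\}$, and have no loops or
repeated edges. We write $d_G(i,j)$ for the length of a shortest directed path
from $i$ to $j$, and call $G$ \emph{connected} if this is always finite. Given
a connected $G$, let $K_i$ be the set of edges leaving $i$, and set
$a_{ij}=b_{ij}=0$ when $ij$ is not an edge.

\begin{lemma}
\label{balance}For $b\in S_+$, the solutions $p\in\mathbb{R}^m$ of
\begin{equation}
\sum\nolimits_ip_ib_{ij}=\sum\nolimits_ip_jb_{ji}\qquad(j=1,\ldots,m)
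\label{bal}
\end{equation}
form a line spanned by a strictly positive vector.
\end{lemma}

\begin{proof}
The sum of the $m$ equations is an identity, so a non-zero solution exists. Let
$p$ be any solution for which $U=\{j:p_j>0\}$ is non-empty. Summing (\ref{bal})
over $j\in U$ gives
\[
\sum_{i\notin U,\,j\in U}p_ib_{ij}=\sum_{i\notin U,\,j\in U}p_jb_{ji}.
\]
The left side is at most $0$, so no edge leaves $U$, and $U$ contains every
vertex. Thus each non-zero solution is strictly positive or strictly negative.
Two independent solutions would have a non-zero combination with a vanishing
component, which is impossible.
\end{proof}

With $p$ a positive solution of (\ref{bal}), the $G$\emph{-mechanism} $M_G$ is
defined by
\begin{equation}
r_j(a,b)=\sum\nolimits_i(p_i/p_j)\,a_{ij}.
\label{ret}
\end{equation}
Let us check that $M_G\in\mathfrak{M}$. The returns add up to $\overline{b}$ by
(\ref{bal}). \emph{Anonymity} and \emph{Aggregation} hold because (\ref{ret})
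is linear in $a$, and \emph{Invariance} because replacing $b_{ij}$ by
$\lambda_ib_{ij}$ replaces $p_i$ by $p_i/\lambda_i$. We have
$p\cdot\nu(a,b)=0$, which gives \emph{Non-dissipation} and identifies $p$ with
the price vector of Theorem \ref{prices}. Each edge $ij$ is a pure $ij$-index,
which gives \emph{Flexibility}. Lastly, at the total offer $(p_ib_{ij})$ all
prices are equal, so that $e_u\rightarrow e_v$ for every edge $uv$. Hence
\begin{equation}
\tau_{ij}(M_G)\leq d_G(i,j).
\label{upper}
\end{equation}
The set of all $G$-mechanisms is denoted by $\mathfrak{M}_g$. We do not
distinguish between mechanisms that differ only in the names of their indices.

\subsection{Minimal Mechanisms}

Write $M\preceq M'$ if each of the numbers $\tau_{ij},\pi_{ij},k_i$ is at most
as large for $M$ as for $M'$. Let $\mathfrak{M}_*$ be the set of
\emph{minimal} $M\in\mathfrak{M}$, those for which $M'\preceq M$ implies
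$M\preceq M'$ for all $M'\in\mathfrak{M}$.

\begin{theorem}
\label{markets}For every $M\in\mathfrak{M}$ there is a connected graph $G$ with
$M_G\preceq M$. Moreover $\mathfrak{M}_*\subset\mathfrak{M}_g$.
\end{theorem}

\section{The Emergence of Money}

The \emph{star} has the edges $im$ and $mi$ for $i<m$, the \emph{cycle} has the
edges $12,23,\ldots,m1$, and the \emph{complete} graph has all edges. Their
$G$-mechanisms, under any relabeling of the commodities, are called
\emph{special}. In the star, every exchange involves the central commodity,
which is the money.

Write $M\preceq_wM'$ if $\tau(M)\leq\tau(M')$ and $\pi(M)\leq\pi(M')$, and
$M\prec_wM'$ if in addition one of these inequalities is strict. A member $M$
of a class of mechanisms is \emph{strongly minimal} in that class if no member
$M'$ satisfies $M'\prec_wM$.

\begin{theorem}
[Dubey, Sahi and Shubik]\label{money}Let $m>3$. In each of the classes
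$\mathfrak{M}_*$ and $\mathfrak{M}_g$, the strongly minimal mechanisms are
exactly the three special ones. The values of $\pi$ and $\tau$ are as follows.
\[
\begin{tabular}{|c|c|c|c|}\hline
& Star & Cycle & Complete\\\hline
$\pi$ & $4$ & $2$ & $m(m-1)$\\\hline
$\tau$ & $2$ & $m-1$ & $1$\\\hline
\end{tabular}
\]
\end{theorem}

\begin{corollary}
\label{weights}Fix $\lambda,\mu>0$. For all large $m$ the star is, up to
relabeling, the only minimizer of $\lambda\pi+\mu\tau$ on $\mathfrak{M}_*$ and
on $\mathfrak{M}_g$.
\end{corollary}

Indeed, both classes are finite, a minimizer must be strongly minimal, and of
the three columns only that of the star stays bounded as $m$ grows.

\section{Proof of Theorem \ref{prices}}

The \emph{graph of} a mechanism $M\in\mathfrak{M}$ has an edge $ij$, for
$i\neq j$, whenever $M$ has an $ij$-index. Note that the graph of $M_G$ is $G$.

\begin{lemma}
\label{time}If $G$ is the graph of $M\in\mathfrak{M}$, then $G$ is connected and
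\[
\tau_{ij}(M)\geq d_G(i,j)=\tau_{ij}(M_G).
\]
\end{lemma}

\begin{proof}
In a step $v\rightarrow w$ we have $w=(v-\overline{a})+R_ba$, where $a$ offers
only commodities present in $v$. So each commodity present in $w$ is present in
$v$, or is reached by one edge from a commodity present in $v$. This gives
$\tau_{ij}(M)\geq d_G(i,j)$, and so $G$ is connected. The same inequality for
$M_G$, together with (\ref{upper}), gives the equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prices}]
Let $W=\{\nu(a,b):a\in\mathbb{R}^K\}$ be the span of the net trades at $b$.
Given $a\in\mathbb{R}^K$, the offer $b/2+\varepsilon a$ lies between $0$ and
$b$ for small $\varepsilon>0$. Its net trade is $\varepsilon\nu(a,b)$, because
$\nu(b,b)=0$. By \emph{Non-dissipation}, every non-zero vector of $W$ therefore
has a positive component. In particular $-e_i\notin W$ for all $i$.

If $ij$ is an edge of the graph of $M$, then \emph{Flexibility} provides a pure
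$ij$-index $h$. The vector $\nu(e_h,b)=ce_j-e_i$ lies in $W$, so $c>0$. As the
graph is connected, the images of $e_1,\ldots,e_m$ in $\mathbb{R}^m/W$ are
positive multiples of one another, and they are non-zero. Hence $W$ is a
hyperplane with a strictly positive normal $p$.
\end{proof}

\section{Proof of Theorem \ref{markets}}

\begin{proof}
Let $G$ be the graph of $M$. Choose a pure $ij$-index for each edge $ij$, and
identify it with that edge. Distinct edges receive distinct indices, so
$k_i(M_G)\leq k_i(M)$. Lemma \ref{time} gives $\tau_{ij}(M_G)\leq\tau_{ij}(M)$.

To compare price complexities, write $b=(x,y)$, where $x$ lists the components
on the chosen indices and $y$ the remaining ones. Normalize the prices
$p=p(x,y)$ of $M$ and $q=q(x)$ of $M_G$ to have sum $1$. Theorem \ref{prices}
with $a=e_h$ gives
\[
\sum\nolimits_jp_j(R_b)_{jh}=p_i\qquad(h\in K_i).
\]
Thus $0\leq p_j(R_b)_{jh}\leq1$, and the column of $R_b$ belonging to the edge
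$ij$ is $(p_i/p_j)e_j$. Multiplying the $j$-th component of
$R_bb=\overline{b}$ by $p_j$, we obtain
\begin{equation}
\sum_ip_ix_{ij}-\sum_ip_jx_{ji}
=\sum_{h\in K_j}p_jy_h-\sum_hp_j(R_b)_{jh}\,y_h,
\label{approx}
\end{equation}
where $h$ runs over the remaining indices only.

If no indices remain, then (\ref{approx}) is (\ref{bal}), the returns are given
by (\ref{ret}), and $M=M_G$.

Otherwise fix $x$ and let $y\rightarrow0$. Both sums on the right of
(\ref{approx}) lie between $0$ and $\sum_hy_h$. So every limit point of
$p(x,y)$ in the compact simplex solves (\ref{bal}) at $x$, and equals $q(x)$ by
Lemma \ref{balance}. Hence $p(x,y)\rightarrow q(x)$. Now if $q_i/q_j$ takes
different values at $x$ and $x'$, then $p_i/p_j$ takes different values at
$(x,y)$ and $(x',y)$ for small $y$. An edge that is influential in $M_G$ is
therefore influential in $M$, so $\pi_{ij}(M_G)\leq\pi_{ij}(M)$ and
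$M_G\preceq M$. In this case $k_i(M_G)<k_i(M)$ for some $i$, so $M$ is not
minimal.
\end{proof}

\section{Proof of Theorem \ref{money}}

Let $G$ be a connected graph, and write $\pi,\tau$ for the complexities of
$M_G$. By Lemma \ref{time}, $\tau$ is the diameter of $G$. For $b\in S_+$ with
price vector $p$, define a linear map $L_b$ on $\mathbb{R}^m$ by
\[
(L_bf)_u=\sum\nolimits_vb_{uv}(f_v-f_u).
\]
The solutions of (\ref{bal}) are exactly the vectors orthogonal to the image of
$L_b$. By Lemma \ref{balance} this image is therefore the whole hyperplane
$p^{\perp}$. So for any $i\neq j$ there is an $f\in\mathbb{R}^m$ with
\begin{equation}
L_bf=\frac{e_j}{p_j}-\frac{e_i}{p_i}.
\label{pot}
\end{equation}
We call $f$ a \emph{potential} for $(i,j)$ at $b$, and $f_u$ the \emph{height}
of $u$. An edge $uv$ is \emph{sloped} if $f_u\neq f_v$.

\begin{lemma}
\label{potential}Let $f$ be a potential for $(i,j)$ at $b$.
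\begin{enumerate}
\item Every sloped edge is influential for $p_i/p_j$.

\item Each of $i$ and $j$ has a sloped outgoing edge.

\item If $ui$ and $uj$ are both edges, then $f_j<f_u<f_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b'$ be obtained from $b$ by adding $1$ on the edge $uv$, and let $p'$
be its price vector. Then $L_{b'}f=L_bf+(f_v-f_u)e_u$, so
\begin{equation}
0=p'\cdot L_{b'}f=\frac{p_j'}{p_j}-\frac{p_i'}{p_i}+p_u'(f_v-f_u).
\label{perturb}
\end{equation}
If $uv$ is sloped, it follows that $p_i'/p_j'\neq p_i/p_j$.

(2) By (\ref{pot}), $(L_bf)_i$ and $(L_bf)_j$ are non-zero.

(3) Let $U$ be the set of highest vertices. For $w\in U$ we have
$(L_bf)_w\leq0$, with strict inequality if an edge leaves $U$ from $w$. By
(\ref{pot}), then, $j\notin U$, and an edge can leave $U$ only from $i$. Some
edge does leave $U$, since $G$ is connected, so $i\in U$. The vertex $u\neq i$
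has an edge to $j\notin U$, so $u\notin U$. Thus $f_u<f_i$. Since $-f$ is a
potential for $(j,i)$, we also get $f_j<f_u$.
\end{proof}

\begin{proposition}
\label{fork}Let $m>3$ and suppose that $G$ is not a cycle.
\begin{enumerate}
\item We have $\pi\geq4$.

\item If $\pi=4$ and $\tau\leq2$, then $G$ is a star.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Call a vertex a \emph{fork} if it has at least two outgoing edges. A
connected graph without forks is a cycle, so $G$ has a fork. Let $u$ be any
fork, let $ui,uj$ be any two of its outgoing edges, and take a potential $f$
for $(i,j)$ at some $b$. By Lemma \ref{potential} we have $f_j<f_u<f_i$, and
there are four distinct sloped edges
\[
ui,\quad uj,\quad ii',\quad jj'.
\]
All of them are influential for $p_i/p_j$, so $\pi\geq4$.

(2) Since $\pi=4$, there are no other sloped edges. We claim that $ii'$ is the
only edge out of $i$. If $iw$ were another, then $w\neq i$ and $f_w=f_i$. The
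only sloped edge that starts at this height is $ii'$, so a path from $w$ to a
lower vertex must use $ii'$. If the path has length at most $2$, it must end at
$i'$. But $\tau\leq2$ provides such paths to both $u$ and $j$, and $u\neq j$.
This proves the claim. As $u$ and $i$ were arbitrary, \emph{no edge leads from
a fork to a fork}.

Every path from $i$ begins with $ii'$. Since $\tau\leq2$, the vertex $i'$ has
an edge to each of the $m-2\geq2$ vertices other than $i$ and $i'$. So $i'$ is
a fork, and $i'=u$, for otherwise $i'u$ would be an edge between forks. It
follows that $u$ has an edge to every other vertex. Any of these can play the
role of $i$, so each has a single outgoing edge, which leads to $u$. Thus $G$
is the star with center $u$.
\end{proof}

\begin{lemma}
\label{table}For $m>3$, the special mechanisms have the complexities listed in
Theorem \ref{money}.
\end{lemma}

\begin{proof}
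The three diameters are $2$, $m-1$ and $1$. For the star, (\ref{bal}) gives
$p_i/p_m=b_{mi}/b_{im}$ for $i<m$, so $\pi=4$. For the cycle, it says that
$p_ib_{i,i+1}$ (subscripts modulo $m$) does not depend on $i$, so $\pi=2$.

For the complete graph, fix $i\neq j$. It suffices to show that each edge is
sloped for a potential at some $b$. By Lemma \ref{potential}(3), all other
vertices lie strictly between $j$ and $i$ in height, so the edges that meet $i$
or $j$ are always sloped. For any other edge $uv$, take $b_{ui}=2$ and all
other components of $b$ equal to $1$. Then
\[
0=(L_bf)_u-(L_bf)_v=m(f_v-f_u)+(f_i-f_u),
\]
and $f_i>f_u$ shows that $uv$ is sloped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{money}]
Suppose that $M_G$ is not special. Then $\tau\geq2$ because $G$ is not
complete. By Proposition \ref{fork}, $\pi\geq4$ and $(\pi,\tau)\neq(4,2)$. Thus
\begin{equation}
M_{\mathrm{star}}\prec_wM_G\quad\text{whenever }M_G\text{ is not special.}
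\label{beat}
\end{equation}
For $m>3$ the three columns of the table are pairwise incomparable. Together
with (\ref{beat}), this shows that for every special $N$,
\begin{equation}
M_G\preceq_wN\quad\Longrightarrow\quad M_G\text{ is a relabeling of }N.
\label{rigid}
\end{equation}
By (\ref{beat}) and (\ref{rigid}), the special mechanisms are exactly the
strongly minimal members of any subclass of $\mathfrak{M}_g$ that contains
them.

Since $\mathfrak{M}_*\subset\mathfrak{M}_g$, it remains to show that every
special $N$ belongs to $\mathfrak{M}_*$. Let $M\in\mathfrak{M}$ satisfy
$M\preceq N$. Theorem \ref{markets} gives a graph $G$ with
$M_G\preceq M\preceq N$. Then $M_G\preceq_wN$, so $M_G$ is a relabeling of $N$
by (\ref{rigid}). Relabeling preserves the total
\[
\sum\nolimits_{i\neq j}(\tau_{ij}+\pi_{ij})+\sum\nolimits_ik_i,
\]
so all the inequalities in $M_G\preceq M\preceq N$ are equalities. Hence
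$N\preceq M$, and $N$ is minimal.
\end{proof}

\end{document}
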